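\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,cite}
\usepackage{algorithmic,algorithm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ip}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\dom}{{\mathrm{dom}}}
\newcommand{\conv}{{\mathrm{conv}}}
\newcommand{\diam}{{\mathsf{diam}}}
\newcommand{\gap}{{\mathsf{gap}}}
\newcommand{\subopt}{{\mathsf{subopt}}}
\newcommand{\curv}{{\mathsf{curv}}}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Optimal affine invariant convergence rates\\ via an anchored conditional gradient method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an accelerated conditional gradient method for the convex composite problem
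\[\min_x\{f(x)+\Psi(x)\}\]
that involves no norm and no problem parameter. Under an affine invariant {\em chord growth property} of degree $(q,r,\gamma)$, its duality gap is $\Oh(k^{-(q-1+r)/(1-\gamma r)})$ after $k$ gradient and linear oracle calls. Pe\~na's theorem on the classical method gives $\Oh(k^{-(q-1)/(1-\gamma r)})$ in the same situation. The property, or a weak form of it that controls the suboptimality gap, holds for H\"older smooth objectives with uniformly convex regularizers or domains, in any norm. We prove that the new rate is optimal, and that under Pe\~na's original growth property alone no deterministic method can improve on the classical rate.
\end{abstract}

\section{Introduction}

Let $f,\Psi:\R^n\to\R\cup\{\infty\}$ be closed convex functions with $f$ differentiable near $\dom(\Psi)$. We study methods for
\begin{equation}\label{eq.problem}
\min_x\{f(x)+\Psi(x)\}
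\end{equation}
that are built on the gradient of $f$ and the {\em linear oracle} $u\mapsto\argmin_y\{\ip{u}{y}+\Psi(y)\}$. The prototype is the conditional gradient, or Frank-Wolfe, method. Pe\~na~\cite[Theorem 1]{Pena23} analyzed it without reference to any norm. He showed that under a {\em $(q,r)$-growth property}, recalled in~\eqref{eq.growth} below, its duality gap is $\Oh(k^{-(q-1)/(1-r)})$, and decreases linearly when $r=1$.

We determine how far this theorem can be improved. Under the growth property alone, the rate cannot be improved by any deterministic method (Theorem~\ref{thm.lower.growth}). However, all of the global sufficient conditions for growth in~\cite[Propositions 2--5]{Pena23} yield a stronger affine invariant property, which we call {\em chord growth}, or its weak form. Under this property a new method replaces $q-1$ by $q-1+r$ in the exponent (Theorem~\ref{thm.main} and Theorem~\ref{thm.weak}). The resulting rate is optimal (Theorem~\ref{thm.lower.chord}). Table~\ref{table} lists the consequences when $f$ is uniformly smooth of degree $q\in(1,2]$ and $\Psi$ or its domain is uniformly convex of degree $p\ge2$. No problem parameter is given to the method.

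\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l|c|c}
Setting, with $r=q/p$ & \cite{Pena23} & This paper\\ \hline
Uniformly convex $\Psi$ & $\frac{q-1}{1-r}$ & $\frac{q-1+r}{1-r}$\\
Uniformly convex set, nonvanishing gradient & $\frac{q-1}{1-r}$ & $\frac{q-1+r}{1-r}$\\
Uniformly convex set, $\gamma$-H\"olderian error bound & $\frac{q-1}{1-\gamma r}$ & $\frac{q-1+r}{1-\gamma r}$\\
Uniformly convex set, nothing else & $q-1$ & $q-1+r$
\end{tabular}
\caption{The exponent $\alpha$ in the rate $\Oh(k^{-\alpha})$. When $r=1$, the first two rows are linear rates, and the iteration count improves from $M\log(1/\epsilon)$ to $\sqrt M\log(1/\epsilon)$, where $M$ is the constant in the respective property.}
\label{table}
\end{table}

The closest earlier result is that of Pokutta~\cite{Poku26}. For a smooth and strongly convex objective on a $p$-uniformly convex set in Euclidean space, he proved that the optimal rate is $k^{-(p+2)/(p-1)}$, which is $k^{-4}$ on strongly convex sets. His method computes approximate Euclidean projections and takes the curvature of the set and other parameters as input. His rate is the case $q=2$, $\gamma=1/2$ in the third row of Table~\ref{table}. We obtain it in every norm, without parameters, with a duality gap certificate, and with a better dependence on the problem constants (Section~\ref{sec.weak}).

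Two other entries have norm-dependent precedents. For uniformly convex $\Psi$, nearly optimal methods and lower bounds are due to Diakonikolas and Guzm\'an~\cite{DiakG}, and Chen and Xu~\cite{ChenX26} recently gave an adaptive method with local acceleration when $\Psi$ is strongly convex. The rate $\Oh(k^{-2})$ on sets with a strongly convex squared gauge is due to Abernethy, Lai, Levy, and Wang~\cite{AberLLW18} and Wang and Abernethy~\cite{WangA18}. To our knowledge, the last three rows of the table are new for general $(q,p,\gamma)$, and no affine invariant treatment of these accelerated rates was available.

Work on the classical method has kept the exponents of~\cite{Pena23}, which go back in special cases to~\cite{GarbH15,Kerd21}. Wirth, Pe\~na, and Pokutta~\cite{WirtPP} treat open-loop stepsizes, and Zhao~\cite{Zhao26} bounds the duality gap under weak growth. Lower bounds on strongly convex sets appear in~\cite{GrimL26,Halb26}. Grimmer and Liu~\cite{GrimL26} ask for a theory of lower bounds in affine invariant terms, and Section~\ref{sec.lower} contributes to it.

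Our basic step is an accelerated dual averaging step in the style of Nesterov~\cite{Nest05} and Tseng~\cite{Tsen08}, with $\Psi$ as the only regularizer. Averaged gradients were also used as oracle queries in~\cite{AberLLW18,Lan13}. The difficulty on a uniformly convex set is that an average of gradients can be nearly zero, and the oracle then sees none of the curvature of the set. We prevent this by pulling the iterates toward an {\em anchor}, in a way reminiscent of Halpern's iteration~\cite{Halp67}, and by letting the primal and dual stepsizes differ. This keeps the averaged linearization accurate at the anchor, which in turn keeps its slope large.

Section~\ref{sec.main} contains the chord growth property, the algorithm, and the main theorem. Section~\ref{sec.examples} verifies the property for several classes of problems. Section~\ref{sec.weak} treats its weak form, and Section~\ref{sec.lower} proves the lower bounds.

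\section{Chord growth property and accelerated convergence}
\label{sec.main}

Write $F:=f+\Psi$ and $U:=\conv\{\nabla f(x):x\in\dom(\Psi)\}$. We make two assumptions.
\begin{itemize}
\item[A1.] There is an open set containing $\dom(\Psi)$ on which $f$ is differentiable.
\item[A2.] For every $u\in U$ we can compute a point of $\partial\Psi^*(-u)=\argmin_y\{\ip{u}{y}+\Psi(y)\}$.
\end{itemize}
Let $D_f(y,x):=f(y)-f(x)-\ip{\nabla f(x)}{y-x}$ and $\subopt(x):=F(x)-\inf F$. For $x\in\dom(\Psi)$ and $u\in U$, the Fenchel duality gap is a sum $\gap(x,u)=E(x,u)+W(x,u)$ of two nonnegative terms
\[
E(x,u):=f(x)+f^*(u)-\ip{u}{x},\qquad W(x,u):=\Psi(x)+\Psi^*(-u)+\ip{u}{x}.
\]
Weak duality gives $\gap(x,u)\ge\subopt(x)$. The oracle computes $W$, since $W(x,u)=\ip{u}{x-s}+\Psi(x)-\Psi(s)$ for $s\in\partial\Psi^*(-u)$.

Let $q>1$ and $r\in[0,1]$. The $(q,r)$-growth property of~\cite{Pena23} asks that for all $x\in\dom(\Psi)$, $s\in\partial\Psi^*(-\nabla f(x))$, and $\theta\in[0,1]$
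\begin{equation}\label{eq.growth}
\D(x,s,\theta)\le\frac{M\theta^q}{q}\,\gap(x,\nabla f(x))^r,
\end{equation}
where $\D(x,s,\theta):=D_f(x+\theta(s-x),x)+\Psi(x+\theta(s-x))-(1-\theta)\Psi(x)-\theta\Psi(s)$.

We need a similar bound for slopes other than $\nabla f(x)$ and for base points other than $x$. For $z,s\in\dom(\Psi)$ define the {\em curvature along the chord} $[z,s]$ as
\[
\curv(z,s):=\sup_{w\in\dom(\Psi),\ \theta\in(0,1]}\ \frac{q}{\theta^q}\max\{D_f(z_\theta,s_\theta),D_f(s_\theta,z_\theta)\},
\]
where $z_\theta:=(1-\theta)w+\theta z$ and $s_\theta:=(1-\theta)w+\theta s$. This localizes Jaggi's curvature constant~\cite{Jagg13}. Its scaling in $\theta$ resembles the triangle scaling property of~\cite{HanzRX21}.

Call $(c,u)\in\dom(\Psi)\times U$ {\em admissible} if $E(c,u)\le W(c,u)$. Let $\gamma\in[0,1]$. We say that the {\em $(q,r,\gamma)$ chord growth property} holds with constant $M>0$ if for all admissible $(c,u)$, all $s\in\partial\Psi^*(-u)$, and all $z\in\dom(\Psi)$
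\begin{equation}\label{eq.chord}
\curv(z,s)\cdot\gap(c,u)^{(1-\gamma)r}\le M\cdot W(z,u)^r,
\end{equation}
with the convention $0^0=1$. The choice $c=z=w=x$ and $u=\nabla f(x)$ shows that~\eqref{eq.chord} implies the $(q,\gamma r)$-growth property, with the same $M$, at every non-optimal $x$. The rate to beat is therefore $k^{-(q-1)/(1-\gamma r)}$. Throughout the paper we abbreviate
\[
a:=q-1+r,\qquad b:=1-\gamma r,\qquad \sigma:=(1-\gamma)r,\qquad\text{so that } b=1-r+\sigma.
\]

\begin{algorithm}[t]
\caption{Anchored conditional gradient algorithm}\label{algo.main}
\begin{algorithmic}[1]
\STATE {\bf input:} $(f,\Psi)$ and $x_0\in\dom(\Psi)$; let $c:=x_0$
\LOOP
\STATE let $u:=\nabla f(c)$, $e:=0$, $s\in\partial\Psi^*(-u)$, $H:=W(c,u)$; stop if $H=0$\label{line.open1}
\STATE take the largest $\theta\in\{\frac12,\frac14,\frac18,\dots\}$ with $F(c+\theta(s-c))\le F(c)-\theta H/2$\label{line.search}
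\STATE let $x:=c+\theta(s-c)$, $\omega:=\theta/2$, $\tau:=1/2$\label{line.open2}
\WHILE{$F(c)-F(x)<H/4$}
\STATE let $\omega_+:=(1+\tau/8)\omega$, $\theta:=\tau\omega_+$, and $y:=(1-\theta-\tau/2)x+(\tau/2)c+\theta s$
\STATE let $u_+:=(1-\tau)u+\tau\nabla f(y)$ and $e_+:=(1-\tau)e+\tau D_f(c,y)$
\STATE let $s_+\in\partial\Psi^*(-u_+)$, $H_+:=e_++W(c,u_+)$, and $x_+:=y+\theta(s_+-s)$
\IF{$F(c)-F(x_+)\ge\omega_+H_++e_+/2$}
\STATE accept: $(x,u,e,s,H,\omega):=(x_+,u_+,e_+,s_+,H_+,\omega_+)$ and $\tau:=\min\{2\tau,1/2\}$
\ELSE
\STATE reject: $\tau:=\tau/2$
\ENDIF
\ENDWHILE
\STATE let $c:=x$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{algo.main} describes our method. We call one pass through the outer loop a {\em run} with {\em anchor} $c$. A run consists of an {\em opening step} (lines~\ref{line.open1}--\ref{line.open2}), which is a classical conditional gradient step, followed by {\em trials}, which are the passes through the inner loop. The search in line~\ref{line.search} is finite because the derivative of $F$ at $c$ in the direction $s-c$ is at most $-H<0$.

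Each opening step and each trial, accepted or not, counts as one {\em iteration}. An iteration thus uses one gradient and one oracle call. The {\em state} after an iteration is the list of current values of the variables. Within a run we write
\[
h:=\subopt(c),\qquad P:=F(c)-F(x).
\]
A state is {\em terminal} if $P\ge H/4$, in which case it ends the run.

\begin{proposition}\label{prop.step}
\begin{itemize}
\item[(a)] Every state satisfies $x\in\dom(\Psi)$, $u\in U$, and
\begin{equation}\label{eq.invariant}
E(c,u)\le e,\qquad h\le\gap(c,u)\le H,\qquad \omega H+e/2\le P\le h.
\end{equation}
\item[(b)] A trial is accepted whenever $D_f(x_+,y)\le\frac12\omega_+W(s_+,u)+\frac19\theta H$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $\lambda(z):=f(c)-e+\ip{u}{z-c}$ and $\lambda_y(z):=f(y)+\ip{\nabla f(y)}{z-y}$. After the opening step $\lambda$ is the linearization of $f$ at $c$, and a trial proposes $\lambda_+=(1-\tau)\lambda+\tau\lambda_y$. Hence $\lambda\le f$ in every state, which means that $E(c,u)\le e$. Since $H=e+W(c,u)$, we get $\gap(c,u)\le H$. The inequality $\omega H+e/2\le P$ is enforced by line~\ref{line.search} and by the acceptance test. At the start of a trial it gives $\omega\le P/H<1/4$, so
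\begin{equation}\label{eq.zeta}
\omega_+<\frac14+\frac{\tau}{32}\qquad\text{and}\qquad\zeta:=1-\theta-\frac\tau2\ge1-\tau.
\end{equation}
Thus $y$ and $x_+=\zeta x+(\tau/2)c+\theta s_+$ are convex combinations of points of $\dom(\Psi)$. The remaining claims follow by induction.

(b) For every $z\in\dom(\Psi)$ we have $F(c)-\lambda(z)-\Psi(z)=H-W(z,u)$, and likewise for $\lambda_+$. Take $z=s_+$ and put $Z:=F(c)-\lambda_y(s_+)-\Psi(s_+)$. This gives
\[
H_+=(1-\tau)\big(H-W(s_+,u)\big)+\tau Z.
\]
Next, $F(x_+)=(\lambda_y+\Psi)(x_+)+D_f(x_+,y)$. The function $\lambda_y+\Psi$ is convex, is at most $F(x)$ at $x$, and equals $F(c)-D_f(c,y)$ at $c$. Hence $P_+:=F(c)-F(x_+)$ satisfies
\[
P_+\ge\zeta P+\theta Z+\frac\tau2D_f(c,y)-D_f(x_+,y).
\]
Since $\theta=\tau\omega_+$, the terms in $Z$ and $D_f(c,y)$ cancel when we subtract $\omega_+H_++e_+/2$:
\[
P_+-\omega_+H_+-\frac{e_+}2\ge\Big[\zeta P-(1-\tau)\Big(\omega_+H+\frac e2\Big)\Big]+(1-\tau)\omega_+W(s_+,u)-D_f(x_+,y).
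\]
By~\eqref{eq.invariant} and~\eqref{eq.zeta}, the bracket is at least
\[
\Big(\zeta-(1-\tau)\Big(1+\frac\tau8\Big)\Big)\omega H=\tau\Big(\frac38+\frac\tau8-\omega_+\Big)\omega H\ge\frac{\tau\omega H}{8}\ge\frac{\theta H}{9}.
\]
The claim follows because $1-\tau\ge1/2$.
\end{proof}

Each state supplies a primal value $F(x)$ and, by~\eqref{eq.invariant}, a lower bound $F(c)-H$ on the dual value $-f^*(u)-\Psi^*(-u)$. Let $\gap_k$ be the smallest primal value minus the largest of these lower bounds over the first $k$ states. Let $\subopt_k$ be the suboptimality of the best point found by then. If the algorithm has stopped, its anchor is optimal and we set both to zero. The number $\gap_k$ is computable and bounds the duality gap between the best primal and dual iterates. In particular $\subopt_k\le\gap_k$.

A terminal state has $P\ge H/4\ge h/4$. Hence a completed run yields
\begin{equation}\label{eq.terminal}
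\subopt(x)\le\tfrac34h\qquad\text{and}\qquad\gap_k\le H-P\le3P\le3h.
\end{equation}
The next lemma bounds the length of a run. Put $B_0:=9\,(152a/(q-1))^a$. We make no attempt to optimize constants.

\begin{lemma}\label{lemma.run}
Suppose that the first $t\ge1$ states of a run are not terminal, and that for some $\Lambda>0$ each of them satisfies
\begin{equation}\label{eq.Lambda}
\curv(z,s)\le\Lambda\cdot W(z,u)^r\quad\text{for all }z\in\dom(\Psi).
\end{equation}
Let $\epsilon$ be the smallest value of $H$ in these states. Then
\[
t^a\,\epsilon^{q-r}\le B_0\,\Lambda\,h^{q-1}.
\]
\end{lemma}
\begin{proof}
Note that $\epsilon\ge h>0$ by~\eqref{eq.invariant}. Let
\[
\nu:=\frac{q-1}{a}\in(0,1],\qquad\bar\omega:=\Big(\frac{\epsilon^{1-r}}{9\Lambda}\Big)^{\frac1{q-1}},\qquad X:=\Big(\frac{h}{\epsilon\bar\omega}\Big)^\nu.
\]

{\em Step 1: the opening step gives $\omega>\bar\omega/4$.} The convexity of $\Psi$ and~\eqref{eq.Lambda} with $z=c$ give
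\[
F(c+\theta(s-c))\le F(c)-\theta H+\theta^q\Lambda H^r.
\]
So the test in line~\ref{line.search} holds if $\theta^{q-1}\le H^{1-r}/(2\Lambda)$, and in particular if $\theta\le\bar\omega$. It failed at $\theta=1/2$, since otherwise the first state would be terminal. Thus it failed at twice the selected value, and so $4\omega=2\theta>\bar\omega$.

{\em Step 2: a trial from one of these states is accepted if $\tau\le(\bar\omega/\omega_+)^\nu$.} Write $W:=W(s_+,u)$ and $w:=(\zeta x+(\tau/2)c)/(1-\theta)\in\dom(\Psi)$. Then $y=(1-\theta)w+\theta s$ and $x_+=(1-\theta)w+\theta s_+$, so~\eqref{eq.Lambda} gives $D_f(x_+,y)\le\Lambda\tau^q\omega_+^qW^r$. On the other hand,
\[
\frac{\omega_+W}2+\frac{\theta H}9\ge\frac19(\omega_+W)^r(\theta H)^{1-r}\ge\frac19\,\omega_+\tau^{1-r}W^r\epsilon^{1-r}.
\]
By Proposition~\ref{prop.step}(b), the trial is accepted if $\tau^a\omega_+^{q-1}\le\bar\omega^{q-1}$, as claimed.

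{\em Step 3: each of the $t$ states has $\tau\ge(\bar\omega/\omega)^\nu/8$.} This holds in the first state by Step 1. An acceptance increases $\omega$ and does not decrease $\tau$. Before a rejection, Step 2 gives $\tau>(\bar\omega/\omega_+)^\nu\ge(\bar\omega/\omega)^\nu/2$, so the bound survives the halving of $\tau$.

{\em Step 4: counting.} Each of the $t$ states has $\omega\le P/H\le h/\epsilon$. Hence
\[
1/4<(\omega/\bar\omega)^\nu\le X\qquad\text{and}\qquad\tau\ge1/(8X).
\]
Suppose that iterations $2,\dots,t$ consist of $n_1$ acceptances and $n_2$ rejections. For $\tau\le1/2$ we have $(1+\tau/8)^\nu-1\ge\nu\log(1+\tau/8)\ge\nu\tau/9$. By Step 3, each acceptance therefore increases $(\omega/\bar\omega)^\nu$ by at least $\nu/72$. Thus $n_1\le72X/\nu$. In state $t$ we have $1/(8X)\le\tau\le2^{n_1-n_2-1}$, so $n_2\le n_1+\log_2(4X)\le n_1+4X$. Since $1\le4X$, we get
\[
t=1+n_1+n_2\le152X/\nu.
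\]
Finally, $X^a=9\Lambda h^{q-1}/\epsilon^{q-r}$.
\end{proof}

\begin{theorem}\label{thm.main}
Suppose that the $(q,r,\gamma)$ chord growth property~\eqref{eq.chord} holds with constant $M$. If $\gamma r<1$, then Algorithm~\ref{algo.main} satisfies for all $k\ge1$
\begin{equation}\label{eq.rate}
\gap_k\le\max\left\{4\Big(\frac34\Big)^{k/2}\subopt(x_0),\ \Big(\frac{BM}{k^{\,q-1+r}}\Big)^{\frac1{1-\gamma r}}\right\},
\end{equation}
where $B$ depends only on $(q,r,\gamma)$. If $\gamma=r=1$, then with $T:=1+(2B_0M)^{1/q}$ it satisfies for all $k\ge T$
\begin{equation}\label{eq.linear}
\gap_k\le4\Big(\frac34\Big)^{\lfloor k/T\rfloor}\subopt(x_0).
\end{equation}
\end{theorem}
\begin{proof}
We may assume that $\gap_k>0$. Suppose that the first $k$ iterations contain $I$ completed runs, numbered $0,\dots,I-1$, and possibly part of run $I$. Let $h_i$ be the suboptimality of the anchor of run $i$. Let $t_i$ be the number of its non-terminal states so far. Then $k=I+\sum_{i=0}^It_i$.

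A non-terminal state has $e\le2P<H/2$, and so
\[
E(c,u)\le e<H/2<H-e=W(c,u)\le\gap(c,u).
\]
Thus $(c,u)$ is admissible. Suppose $t_i\ge1$, and let $\epsilon_i$ be the smallest $H$ among those $t_i$ states. By~\eqref{eq.chord}, they satisfy~\eqref{eq.Lambda} with $\Lambda=2M\epsilon_i^{-\sigma}$. Since $\epsilon_i\ge\max\{h_i,\gap_k\}$, Lemma~\ref{lemma.run} gives
\begin{equation}\label{eq.length}
t_i^a\le\frac{2B_0Mh_i^{q-1}}{\epsilon_i^{q-1+b}}\le\frac{2B_0M}{\max\{h_i,\gap_k\}^b}.
\end{equation}
When $I\ge1$, inequality~\eqref{eq.terminal} gives
\begin{equation}\label{eq.geometric}
\gap_k\le3h_{I-1}\le3(3/4)^{I-1-i}h_i\quad\text{for }i=0,\dots,I-1.
\end{equation}
In particular $\gap_k\le4(3/4)^I\subopt(x_0)$.

If $\gamma=r=1$, then $a=q$ and $b=0$. So $t_i\le T-1$ for all $i$, hence $I\ge\lfloor k/T\rfloor$, and~\eqref{eq.linear} follows.

Now let $b>0$. If $I\ge k/2$, then the first term in~\eqref{eq.rate} bounds $\gap_k$. Otherwise~\eqref{eq.length} and~\eqref{eq.geometric} give
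\[
\frac k2<\sum_{i=0}^It_i\le\Big(\frac{2B_0M}{\gap_k^b}\Big)^{1/a}\Big(1+\frac{3^{b/a}}{1-(3/4)^{b/a}}\Big),
\]
which is the second bound in~\eqref{eq.rate}.
\end{proof}

Function values do not change the order of these bounds. A trial needs $\Oh(1)$ of them. By the argument in Step 1 of Lemma~\ref{lemma.run}, line~\ref{line.search} needs $\Oh(\log(2+M/H^b))$. Up to constants this is at most one plus the bound on $t_i$ in~\eqref{eq.length}.

We end the section with affine invariance. Under a change of variables $x=A\tilde x+d$ with $A$ invertible, slopes transform as $\tilde u=A^*u$ and the oracle answers correspond to each other. The values of $F$, $D_f$, $E$, $W$, and $\curv$ are unchanged. Algorithm~\ref{algo.main} only forms convex combinations and compares such values. So its iterates transform with the problem, and both~\eqref{eq.chord} and Theorem~\ref{thm.main} are affine invariant.

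\section{Chord growth property in some special cases}
\label{sec.examples}

Let $\|\cdot\|$ be any norm, with dual norm $\|\cdot\|^*$. Let $q\in(1,2]$ and $p\ge2$. We use uniform smoothness and uniform convexity only through the following standard consequences; see~\cite[Section 3]{Pena23} and~\cite{Kerd21}. Here $x,y,z\in\dom(\Psi)$, $u\in U$, and $s\in\partial\Psi^*(-u)$ are arbitrary. If $f$ is $q$-uniformly smooth, then
\begin{equation}\label{eq.smooth}
D_f(y,x)\le\frac Lq\|y-x\|^q.
\end{equation}
If $\Psi$ is $p$-uniformly convex, then
\begin{equation}\label{eq.ucf}
W(z,u)\ge\frac\mu p\|z-s\|^p.
\end{equation}
If $\Psi=\delta_C$ is the indicator function of a compact $p$-uniformly convex set $C$, then
\begin{equation}\label{eq.ucs}
W(z,u)\ge\frac\mu p\|u\|^*\|z-s\|^p.
\end{equation}

\begin{proposition}\label{prop.examples}
Suppose~\eqref{eq.smooth} holds and let $r=q/p$. The chord growth property holds in each of the following cases.
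\begin{itemize}
\item[(a)] If $\dom(\Psi)$ is bounded, it holds with degree $(q,0,1)$ and $M=L\cdot\diam(\dom(\Psi))^q$.
\item[(b)] If~\eqref{eq.ucf} holds, it holds with degree $(q,r,1)$ and $M=L(p/\mu)^r$.
\item[(c)] If~\eqref{eq.ucs} holds and $\nabla f(x^\star)\ne0$ at a solution $x^\star$, then
\[
\ell:=\inf\{\|u\|^*:(c,u)\text{ is admissible}\}>0,
\]
and it holds with degree $(q,r,1)$ and $M=L(p/(\ell\mu))^r$.
\item[(d)] If~\eqref{eq.ucs} holds, it holds with degree $(q,r,0)$ and $M=L(2p\cdot\diam(C)/\mu)^r$.
\end{itemize}
\end{proposition}
\begin{proof}
Inequality~\eqref{eq.smooth} gives $\curv(z,s)\le L\|z-s\|^q$. This proves (a), and together with~\eqref{eq.ucf} it proves (b). Together with~\eqref{eq.ucs} it gives
\begin{equation}\label{eq.key}
\curv(z,s)\cdot(\|u\|^*)^r\le L(p/\mu)^r\,W(z,u)^r.
\end{equation}
An admissible pair satisfies $\gap(c,u)\le2W(c,u)\le2\|u\|^*\diam(C)$, so (d) follows.

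For (c) it remains to show that $\ell>0$. Since $\nabla f(x^\star)\ne0$, there is $z_0\in\R^n$ with $f(z_0)<f(x^\star)$. Every admissible $(c,u)$ satisfies
\[
f(x^\star)-f(z_0)\le f(c)-f(z_0)\le E(c,u)+\ip{u}{c-z_0}\le\|u\|^*\Big(\diam(C)+\max_{x\in C}\|x-z_0\|\Big).\qedhere
\]
\end{proof}

\subsection{The case $\gamma=1$: sublinear to linear convergence}

In cases (b) and (c) with $p>q$, Theorem~\ref{thm.main} gives
\[
\gap_k=\Oh\big(k^{-(pq-p+q)/(p-q)}\big),
\]
against $\Oh(k^{-(pq-p)/(p-q)})$ in~\cite{Pena23}. When $p=q=2$, the gap falls below $\epsilon$ after $\Oh((1+\sqrt M)\log(1/\epsilon))$ iterations, against $\Oh((1+M)\log(1/\epsilon))$. In case (b) our constant $M$ is the same as in~\cite{Pena23}. In case (c) the constant $\ell$ equals the quantity $\min_{x\in C}\|\nabla f(x)\|^*$ used there when $f$ is quadratic, but it can be smaller in general.

\subsection{The case $\gamma=0$: no assumption on the solution}

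Case (d) asks only for smoothness of $f$ and uniform convexity of $C$. Apart from the exponentially decaying term in~\eqref{eq.rate}, it gives
\[
\gap_k=\Oh\left(\frac{L\,(\diam(C)/\mu)^{q/p}}{k^{\,q-1+q/p}}\right).
\]
This is $\Oh(k^{-2})$ for every smooth convex function on a strongly convex set. The corresponding rates in~\cite{Pena23} are $\Oh(k^{-(q-1)})$ and $\Oh(k^{-1})$.

\section{Weak chord growth property and suboptimality gap}
\label{sec.weak}

We say that the {\em $(q,r,\gamma)$ weak chord growth property} holds with constant $M$ if
\begin{equation}\label{eq.weak}
\curv(z,s)\cdot\subopt(c)^{(1-\gamma)r}\le M\cdot W(z,u)^r
\end{equation}
for all $z,c\in\dom(\Psi)$, $u\in U$, and $s\in\partial\Psi^*(-u)$ such that $\subopt(c)>0$ and $E(c,u)\le\subopt(c)/2$. Such pairs $(c,u)$ are admissible, so~\eqref{eq.chord} implies~\eqref{eq.weak}.

Under~\eqref{eq.weak} alone, a run may slow down after it has made good progress, and it need not be able to detect this. Algorithm~\ref{algo.restart} therefore interrupts the runs according to a fixed schedule. Restarting under an error bound is a classical idea~\cite{NemiN85,RoulA20}. The decreasing lengths within each stage let us avoid both a search over parameters and a logarithmic loss. We define $\gap_k$ and $\subopt_k$ as before, counting all iterations.

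\begin{algorithm}[ht]
\caption{Anchored conditional gradient algorithm with scheduled restarts}\label{algo.restart}
\begin{algorithmic}[1]
\STATE follow Algorithm~\ref{algo.main} from $x_0$ up to and including its first non-terminal state
\FOR{$j=1,2,\dots$}
\FOR{$m=1,2,\dots,2^j$}
\STATE perform $\lfloor4^j/m^2\rfloor$ iterations of Algorithm~\ref{algo.main}, started at the best point so far
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm.weak}
Suppose that the $(q,r,\gamma)$ weak chord growth property~\eqref{eq.weak} holds with constant $M$, and that $\gamma r<1$. Then Algorithm~\ref{algo.restart} satisfies for all $k\ge1$
\[
\subopt_k\le\max\left\{4\Big(\frac34\Big)^{k/2}\subopt(x_0),\ \Big(\frac{BM}{k^{\,q-1+r}}\Big)^{\frac1{1-\gamma r}}\right\},
\]
where $B$ depends only on $(q,r,\gamma)$. If $(1-\gamma)r<q-1$, then a bound of the same form holds for $\gap_k$.
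\end{theorem}
\begin{proof}
We may assume that the algorithm has not stopped. Call the pass $(j,m)$ through the loops {\em slot $m$ of stage $j$}. Its length is at least $4^j/(2m^2)$. Regard the last iteration of line 1 as the only slot of stage $0$, and let $k_0$ be the number of iterations before it. Each of those is a completed run. So if $k_0\ge k/2$, both claims follow from~\eqref{eq.terminal}.

Assume that $k_0<k/2$, and let $J\ge0$ be the last stage completed by iteration $k$. Stage $j$ has fewer than $2\cdot4^j$ iterations. Hence $k/2<3\cdot4^{J+1}$, that is, $4^J>k/24$. Put $\varphi(t):=(B_0M/t^a)^{1/b}$. It suffices to bound $\subopt_k$ and $\gap_k$ by a constant times $\varphi(4^J)$.

Consider a slot of length $t$ that starts at a point of suboptimality $h$. Call it {\em productive} if it finds a point of suboptimality at most $3h/4$. If it is not productive, then its first run has $P<h/4\le H/4$ throughout, and so fills the slot. Each of its states has $E(c,u)\le e\le2P<h/2$, so~\eqref{eq.weak} gives~\eqref{eq.Lambda} with $\Lambda=Mh^{-\sigma}$. By Lemma~\ref{lemma.run}, the smallest value $\epsilon\ge h$ of $H$ in the slot satisfies
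\begin{equation}\label{eq.slot}
\epsilon^{q-r}\le\varphi(t)^b\,h^{q-1-\sigma},\qquad\text{and consequently}\qquad h\le\varphi(t).
\end{equation}
Here we used $q-r=b+(q-1-\sigma)$. Since an opening step has $e=0$, the bounds~\eqref{eq.slot} also hold for every slot of length one whose state is not terminal.

Let $\bar h_j$ be the suboptimality at the start of stage $j$. Choose an integer $m_0\ge1$ with $(3/4)^{m_0}\le4^{-a/b}$, and let $B_1:=(8m_0^2)^{a/b}$. We claim that
\begin{equation}\label{eq.stage}
\bar h_j\le B_1\,\varphi(4^j)\quad\text{for }j=0,1,\dots,J.
\end{equation}
By~\eqref{eq.slot} for stage $0$ we have $\bar h_0\le\varphi(1)$. Suppose that~\eqref{eq.stage} holds for some $j<J$. There are three cases.
\begin{itemize}
\item If $2^j<m_0$, then $\bar h_{j+1}\le\varphi(1)\le B_1\varphi(4^{j+1})$.
\item If $2^j\ge m_0$ and the first $m_0$ slots are productive, then $\bar h_{j+1}\le4^{-a/b}\bar h_j\le B_1\varphi(4^{j+1})$.
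\item Otherwise~\eqref{eq.slot} gives $\bar h_{j+1}\le\varphi(4^j/(2m_0^2))=B_1\varphi(4^{j+1})$.
\end{itemize}
This proves~\eqref{eq.stage}, and with it the bound on $\subopt_k$.

Now suppose that $\delta:=q-1-\sigma>0$. Let $m$ be the first slot of stage $J$ that is not productive, or $m=2^J$ if there is none. This slot starts with $h\le(3/4)^{m-1}\bar h_J$. If it has length one and its state is terminal, then $\gap_k\le3h\le3B_1\varphi(4^J)$ by~\eqref{eq.terminal}. Otherwise~\eqref{eq.slot} applies, and $\gap_k\le\epsilon$ gives
\[
\gap_k^{q-r}\le(2m^2)^a\,(3/4)^{(m-1)\delta}\,B_1^\delta\,\varphi(4^J)^{q-r}.
\]
The factor that depends on $m$ is bounded because $\delta>0$.
\end{proof}

The first slot of stage $J$ has length $4^J>k/24$. Hence Algorithm~\ref{algo.restart} also satisfies Theorem~\ref{thm.main}, with different constants, and this one algorithm attains every rate in Table~\ref{table}.

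The main source of weak chord growth is the {\em $\gamma$-H\"olderian error bound}. It states that the solution set $X^\star$ satisfies
\begin{equation}\label{eq.heb}
\min_{x^\star\in X^\star}\|x-x^\star\|\le K\cdot\subopt(x)^\gamma\quad\text{for all }x\in C.
\end{equation}

\begin{proposition}\label{prop.heb}
If~\eqref{eq.smooth},~\eqref{eq.ucs}, and~\eqref{eq.heb} hold, then the $(q,r,\gamma)$ weak chord growth property holds with $r=q/p$ and $M=L(2pK/\mu)^r$.
\end{proposition}
\begin{proof}
Suppose $h:=\subopt(c)>0$ and $E(c,u)\le h/2$. Let $x^\star$ be a solution nearest to $c$. The Fenchel-Young inequality gives $f(x^\star)\ge f(c)-E(c,u)+\ip{u}{x^\star-c}$. Hence
\[
h/2\le\ip{u}{c-x^\star}\le\|u\|^*Kh^\gamma.
\]
Thus $\|u\|^*\ge h^{1-\gamma}/(2K)$, and~\eqref{eq.key} yields~\eqref{eq.weak}.
\end{proof}

Theorem~\ref{thm.weak} and Proposition~\ref{prop.heb} give the third row of Table~\ref{table}. The condition $(1-\gamma)r<q-1$ for the duality gap holds whenever $q=2$ and $\gamma>0$. It is implied by the condition $q+\gamma r>2$ under which Zhao~\cite{Zhao26} bounds the gap of the classical method.

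For example, let $f$ be $L$-smooth and $\mu_f$-strongly convex, with $\kappa:=L/\mu_f$, and let $C$ be $\mu$-strongly convex. Then $p=q=2$, $\gamma=1/2$, and $K=\sqrt{2/\mu_f}$. Apart from the exponentially decaying term, we get
\[
\gap_k=\Oh\left(\frac{\kappa L}{\mu^2k^4}\right)
\]
with an absolute constant. In the Euclidean case, the best bound on the suboptimality in~\cite{Poku26} is larger by a factor of order $\sqrt\kappa\,\big(1+128/(\mu\cdot\diam(C))^3\big)^4$, and that paper leaves open whether its dependence on these two quantities is optimal. Our bound shows that it is not, when gradients and oracle calls are counted together. The method of~\cite{Poku26} has the advantage that only $\Oh(\sqrt\kappa\log k)$ of its calls are gradients.

\section{Optimality of the convergence rates}
\label{sec.lower}

In this section a {\em method} is any deterministic procedure that makes $k\ge1$ adaptive queries and returns a point $\hat x$. We take $\Psi=\delta_C$, so an infeasible output has infinite suboptimality. As usual, the hard instance and its dimension depend on $k$.

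\subsection{The growth property does not permit acceleration}

The first result shows that Theorem~\ref{thm.main} needs a hypothesis stronger than~\eqref{eq.growth}. It is similar in spirit to the result of~\cite{DragTAB22} on relative smoothness. The instance is the simplex example of Jaggi~\cite{Jagg13} and Lan~\cite{Lan13}, with hidden signs and one extra vertex that creates growth.

\begin{theorem}\label{thm.lower.growth}
Let $q\in(1,2]$ and $r\in[0,1]$. Consider a method that is given $f$ and $x_0\in C$, and learns about $C$ through $k$ calls to a linear oracle.
\begin{itemize}
\item[(a)] If $r<1$, then for every $M>0$ there is an instance that satisfies~\eqref{eq.growth} and has
\[
\subopt(\hat x)\ge\Big(\frac{M}{384\,(k+1)^{q-1}}\Big)^{\frac1{1-r}}.
\]
\item[(b)] If $r=1$, there is an instance that satisfies~\eqref{eq.growth} with $M=48(k+1)^{q-1}$ and has $\subopt(\hat x)\ge\subopt(x_0)/4>0$.
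\end{itemize}
\end{theorem}
\begin{proof}
Let $n:=2k+2$ and $f(x):=\|x\|_q^q/q$. For a sign vector $\xi\in\{\pm1\}^n$ let
\[
v:=\frac{\xi}{2n},\qquad\Delta:=\conv\{\xi_1e_1,\dots,\xi_ne_n\},\qquad C:=\conv(\Delta\cup\{v\}),
\]
where $e_1,\dots,e_n$ are the unit coordinate vectors.

{\em Growth.} By symmetry we may take $\xi=(1,\dots,1)$. Write $x\in C$ as $(1-t)v+ty$ with $y\in\Delta$ and $t\in[0,1]$. Let $g:=\nabla f(x)$ and $s\in\argmin_{z\in C}\ip{g}{z}$. If $t<1/3$, then for every $i$, by Jensen's inequality,
\[
\ip{g}{v}=\frac1{2n}\sum_jx_j^{q-1}\le\frac12\Big(\frac{1+t}{2n}\Big)^{q-1}<\Big(\frac{1-t}{2n}\Big)^{q-1}\le\ip{g}{e_i}.
\]
In that case $s=v$ and $\|s-x\|_1\le2t$. If $t\ge1/3$, then $\|s-x\|_1\le2\le6t$. Moreover,
\[
\gap(x,g)\ge f(x)-f(v)\ge\ip{\nabla f(v)}{x-v}=(2n)^{1-q}\,t/2.
\]
So in both cases
\[
\|s-x\|_q^q\le\|s-x\|_1\le\min\{2,\ 48(k+1)^{q-1}\gap(x,g)\}.
\]
On the nonnegative orthant we have $D_f(x',x)\le\|x'-x\|_q^q/q$. Thus~\eqref{eq.growth} holds with $M_k:=48(k+1)^{r(q-1)}$.

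{\em The adversary.} Fix $\xi_1=\dots=\xi_{k+1}=1$, and let $x_0$ be the average of $e_1,\dots,e_{k+1}$. Answer a repeated query as before. On a new query $u$, choose an index $i$ with the largest $|u_i|$ among those whose sign is still free. Fix $\xi_i$ so that $\xi_iu_i=-|u_i|$, and return the best vertex $\xi_je_j$ whose sign is fixed. Its value is nonpositive and equals $\min_j\xi_ju_j$, whatever the remaining signs are. The value of $v$ is at least half of this minimum. So the answer is valid.

After $k$ queries at least one sign $\xi_j$ is free. Choose it so that $\xi_j\hat x_j\le0$, and fix the other free signs arbitrarily. If $\hat x\in C$, then $\hat x_j=0$. Hence $\hat x$ puts no weight on $v$, so $\hat x\in\Delta$ and $f(\hat x)\ge n^{1-q}/q$. Therefore
\[
\subopt(\hat x)\ge f(\hat x)-f(v)\ge\frac{(1-2^{-q})\,n^{1-q}}q\ge\frac{(k+1)^{1-q}}{4q}=\frac{f(x_0)}4.
\]
This proves (b). It also gives $\subopt(\hat x)^{1-r}\ge M_k/(384(k+1)^{q-1})$. Multiplying $f$ by a positive constant, chosen in advance, scales both sides by the same factor. This proves (a).
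\end{proof}

\subsection{The rate under chord growth is optimal}

From now on the method knows $C$, and a query returns the value and the gradient of the objective at a point. We use the following result of Guzm\'an and Nemirovski~\cite{GuzmN15}.

\begin{quote}
For $q\in(1,2]$ and $p\in[2,\infty)$ there is $\beta\in(0,1]$ with the following property. For every method that makes $k$ queries and returns a point $\hat x$ of the unit $\ell_p$ ball in $\R^{k+1}$, there is a convex function $g$ with $\|\nabla g(x)-\nabla g(y)\|_p^*\le\|x-y\|_p^{q-1}$ for all $x,y$, such that $g(\hat x)$ exceeds the minimum of $g$ on that ball by at least $2\beta k^{-(q-1+q/p)}$.
\end{quote}

We also use that the unit $\ell_p$ ball satisfies~\eqref{eq.ucs} for $\|\cdot\|_p$ with a constant $\mu_p>0$ that is independent of the dimension; see~\cite{Kerd21}. For the Euclidean ball $\mu_2=1$.

\begin{theorem}\label{thm.lower.chord}
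Let $q\in(1,2]$, $r\in(0,q/2]$, and $\gamma\in[0,1]$, with $\gamma r<1$. There is $\beta'>0$, depending only on $q$ and $r$, such that the following holds. For every $M>0$ and every method that makes $k$ queries, some instance has the $(q,r,\gamma)$ chord growth property with constant $M$ and satisfies
\[
\subopt(\hat x)\ge\Big(\frac{\beta'M}{k^{\,q-1+r}}\Big)^{\frac1{1-\gamma r}}.
\]
\end{theorem}
\begin{proof}
Let $p:=q/r$ and $\eta:=\beta k^{-a}$. Let $C$ be the unit $\ell_p$ ball in $\R^{k+1}\times\R$, and consider objectives
\[
f(x,t):=g(x)+\eta t.
\]
A method for these problems induces a method for minimizing $g$. Choose $g$ to be the hard function for the induced method. The term $\eta t$ is at least $-\eta$ on $C$ and vanishes when $t=0$. So the output has suboptimality at least $\eta$.

Every $u\in U$ has last coordinate $\eta$, so $\|u\|_p^*\ge\eta$. An admissible pair also has $\|u\|_p^*\ge\gap(c,u)/4$, as in the proof of Proposition~\ref{prop.examples}(d). Hence $\|u\|_p^*\ge\eta^\gamma\gap(c,u)^{1-\gamma}/4$. By~\eqref{eq.key} with $L=1$, chord growth holds with $M_k:=(4p/\mu_p)^r\eta^{-\gamma r}$. The suboptimality of the output, raised to the power $b$, is at least
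\[
\eta^{1-\gamma r}=\beta\Big(\frac{\mu_p}{4p}\Big)^r\frac{M_k}{k^a}.
\]
Multiplying $f$ by a positive constant, chosen in advance, scales $\subopt^b$ and $M_k$ by the same factor. This gives the claim for every $M$.
\end{proof}

The case $r=0$ is covered by Theorem~\ref{thm.lower.growth}(a), because $\curv\le2$ on its instance before rescaling. In the case $q=2$, $\gamma=r=1$, the factor $\sqrt M$ in~\eqref{eq.linear} matches the classical lower bound for smooth strongly convex minimization~\cite{NemiY83}; take $\Psi=\mu\|\cdot\|_2^2/2$. Theorems~\ref{thm.main} and~\ref{thm.weak} are therefore optimal on the whole range $1<q\le2$, $0\le r\le q/2$, $0\le\gamma\le1$ to which they apply. This range contains all the degrees that arise in Propositions~\ref{prop.examples} and~\ref{prop.heb}.

\subsection{Lower bounds with all norm-dependent constants fixed}

Theorem~\ref{thm.lower.chord} fixes $M$ but lets the constants $L,\mu,\ell,K$ that make up $M$ vary with $k$. The next proposition fixes them individually. It concerns methods that, like ours, are not told the norm.

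We need a result of Nemirovsky~\cite{Nemi92}. There is an absolute constant $\beta_0\in(0,1]$ such that, for every method that makes $k$ queries, there is a convex quadratic $g$ in dimension $\Oh(k)$, with Hessian at most $I$ and a minimizer in the unit Euclidean ball, for which $g(\hat x)-\min g\ge\beta_0/k^2$.

\begin{proposition}\label{prop.fixed}
Consider any method that makes $k$ queries.
\begin{itemize}
\item[(a)] Let $q\in(1,2]$, $p\ge2$, and $r=q/p<1$. There are an instance and a norm as in Proposition~\ref{prop.examples}(c), with $L=1$, $\mu=\mu_p$, and $\ell\ge1$, on which the output has suboptimality at least $(\beta k^{-(q-1+r)})^{1/(1-r)}$.
\item[(b)] Let $p=q=2$ and $\gamma\in[0,1/2]$. There are an instance and a norm as in Proposition~\ref{prop.heb}, with $L=1$, $\mu=1/3$, and $K=4$, on which the output has suboptimality at least $\frac12(\beta_0k^{-2})^{1/(1-\gamma)}$.
\end{itemize}
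\end{proposition}
\begin{proof}
Suppose that a norm satisfies $\rho\|d\|_p\le\|d\|\le(A\rho)^{1/p}\|d\|_p$ for all $d$, where $\rho,A>0$. Then $\|u\|^*\le\|u\|_p^*/\rho$. Hence the unit $\ell_p$ ball satisfies~\eqref{eq.ucs} in this norm with $\mu=\mu_p/A$.

(a) Take $C$ and $\eta$ from the proof of Theorem~\ref{thm.lower.chord}. Let $\rho:=\eta^{1/(1-r)}\le1$, and put
\[
f(x,t):=\rho^r(g(x)+\eta t),\qquad\|(x,t)\|:=\|(\rho^{1/p}x,\rho t)\|_p.
\]
The observation above applies with $A=1$, and~\eqref{eq.smooth} holds with $L=1$. Every $u\in U$ has $\|u\|^*\ge\rho^r\eta/\rho=1$. For the hard $g$, the suboptimality is at least $\rho^r\eta=\rho$.

(b) Let $C$ be the unit Euclidean ball, $\eta:=\beta_0/k^2$, and $\rho:=\eta^{\gamma/(1-\gamma)}\le1$. Let $f(x):=\rho\,(g(x)+\eta\|x\|_2^2/2)$, where $g$ is the hard quadratic for the induced method. The output has suboptimality at least $\rho\eta/2=\eta^{1/(1-\gamma)}/2$.

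The Hessian $Q$ of $f$ satisfies $\rho\eta I\preceq Q\preceq2\rho I$. Define $\|d\|^2:=\rho^2\|d\|_2^2+\ip{d}{Qd}$. Then~\eqref{eq.smooth} holds with $L=1$, and the observation applies with $A=3$. For $x\in C$ let $d:=x-x^\star$ and $h:=\subopt(x)\ge\ip{d}{Qd}/2$. Since $\|d\|_2\le2$, $2\gamma\le1$, and $\rho^{1-\gamma}=\eta^\gamma$, we have
\[
\ip{d}{Qd}\le8\min\{1,h\}\le8h^{2\gamma},\qquad\rho^2\|d\|_2^2\le4\rho^2\min\Big\{1,\frac h{\rho\eta}\Big\}\le4h^{2\gamma}.
\]
Thus~\eqref{eq.heb} holds with $K=4$.
\end{proof}

With fixed constants, the last row of Table~\ref{table} is optimal by~\cite{GuzmN15}, and the third row with $q=2$ and $\gamma=1/2$ is optimal for every $p$ by~\cite{Poku26}. Our lower bounds are worst-case over norms, so they do not exclude faster methods designed for one particular norm.

Three questions remain. We have no lower bound with $L,\mu,K$ individually fixed for the other triples $(q,p,\gamma)$ in the third row. When $(1-\gamma)r\ge q-1$, Theorem~\ref{thm.weak} bounds only the suboptimality and not the duality gap. Finally, we do not know whether acceleration is possible under the purely local scaling inequality of~\cite[Section 5]{Pena23}.

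\end{document}
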